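\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{calculation}[theorem]{Calculation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dmin}{\dd_{\min}}
\newcommand{\dmax}{\dd_{\max}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\anc}{\operatorname{anc}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\abc}{\operatorname{abc}_\eps}
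\newcommand{\ABC}{\textsf{ABC}}
\newcommand{\WSPD}{\textsf{WSPD}}
\newcommand{\SSPD}{\textsf{SSPD}}
\newcommand{\eABC}{$\tfrac1\eps$-\ABC}
\newcommand{\eSSPD}{$\tfrac1\eps$-\SSPD}

\title{On the Optimal Size of Approximate Biclique Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study covers of the pairs of an $n$-point metric space by bicliques, where
the distances within each biclique agree up to a factor of $1+2\eps$. Buchin
et al.\ showed that $O(\frac n\eps\log n)$ bicliques suffice, and asked whether
this is tight. We prove that the worst-case number is
$\Theta\bigl(\frac n\eps\log(1+\min(\eps n,\frac1\eps))\bigr)$, for all
$n\ge2$ and $\eps\in(0,1)$. In particular, for fixed $\eps$, every metric space
has such a cover of linear size. The lower bound holds already for random
points in the plane.

We also determine the leading term. If $\eps\to0$ and $n$ is superpolynomial in
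$1/\eps$, then the worst case over all metrics is
$(1+o(1))\frac{n}{2\eps}\ln\frac1\eps$.
\end{abstract}

\section{Introduction}

A set $P$ of $n$ points in a metric space determines $\binom n2$ distances, and
it is useful to group them into few blocks, each summarized by one number. The
classical tool for this is the \emph{well-separated pair decomposition} (\WSPD)
of Callahan and Kosaraju \cite{ck}. It covers the pairs of points of $P$ by
bicliques $X\otimes Y$ in which both $X$ and $Y$ have diameter at most $\eps$
times their distance. In $\RR^d$, for constant $d$, there is a \WSPD{} with
$O(n/\eps^d)$ bicliques, and a similar bound holds in doubling metrics
\cite{hm}. Some assumption on the space is needed, since the uniform metric
requires $\binom n2$ bicliques.

\paragraph{Approximate biclique covers.}
Buchin et al.\ \cite{source} proposed to keep only the main consequence of
separation, namely that the distances in a biclique are within a factor of
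$1+2\eps$ of each other. They call such a cover an \emph{approximate biclique
cover} (\eABC), and they proved two bounds on its size:
\[
  O\Bigl(\frac n\eps\log n\Bigr)\ \text{ in any metric space,}
  \qquad\text{and}\qquad
  O\Bigl(\frac{d^3n}{\eps}\log\frac d\eps\Bigr)\ \text{ in }\RR^d .
\]
Both of their covers are also \emph{semi-separated pair decompositions}
(\SSPD{}s) \cite{var,ah}, which means that one side of each biclique has small
diameter. They asked whether either bound is tight, and which spaces besides
$\RR^d$ have an \ABC{} of linear size.

\paragraph{Other work on small decompositions.}
Buchin et al.\ also studied how to approximate the smallest \WSPD{} of a given
input, and da Fonseca \cite{df} has since given a bicriteria approximation
scheme for that problem. For unit-disk graphs, de Berg, Gudmundsson and Wong
\cite{bgw} showed that the worst-case size of a \WSPD{} is
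$\Theta(n\eps^{-2}\log\frac1\eps)$, for large $n$. For \ABC{}s, we know of no
improvement on the two bounds above, and of no lower bound that addresses their
tightness.

\subsection{Our contributions}

We answer both questions. The answer is expressed by the function
\[
  \Phi(n,\eps)=\frac n\eps\ln\Bigl(1+\min\bigl(\eps n,\tfrac1\eps\bigr)\Bigr)
  =
  \begin{cases}
    \Theta(n^2) & n\le 1/\eps,\\[2pt]
    \Theta\bigl(\frac n\eps\log(2\eps n)\bigr) & 1/\eps\le n\le1/\eps^2,\\[2pt]
    \Theta\bigl(\frac n\eps\log\frac2\eps\bigr) & n\ge1/\eps^2.
  \end{cases}
\]

\begin{enumerate}[label=(\Roman*),leftmargin=1cm]
\item \textsf{Linear size in every metric space.}
  Any $n$ points in a metric space have a \eABC{} of size $O(\Phi(n,\eps))$
  (Theorem~\ref{thm:upper}). This removes the $\log n$ factor from the general
  bound, and all dependence on $d$ from the Euclidean one. The cover is a
  \eSSPD, and it covers every pair of points exactly once.

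\item \textsf{A matching lower bound in the plane.}
  For $n$ random points in a square, the smallest \eABC{} has expected size
  $\Omega(\Phi(n,\eps))$ (Theorem~\ref{thm:plane}). This holds for all $n$ and
  $\eps$, and for covers that need be neither disjoint nor semi-separated.
  Thus, up to an absolute constant, no metric space is harder than the plane.

\item \textsf{The leading term.}
  For $n\ge(1/\eps)^{c\log\log(1/\eps)}$, where $c$ is a constant and $\eps$ is
  small, the worst-case size over all metrics is
  $\frac n{2\eps}\bigl(\ln\frac1\eps\pm O(1)\bigr)$. The leading term is the
  same whenever $n$ is superpolynomial in $1/\eps$ (Theorem~\ref{thm:sharp}).

\item \textsf{One dimension.}
  On the line, the worst case is $\Theta(\min(n^2,n/\eps))$
  (Lemma~\ref{lem:line}). The order of magnitude is therefore known in every
  dimension.
\end{enumerate}

\paragraph{Comparison to previous work.}
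Like Buchin et al., we pair a small set with geometrically growing rings around
it. Their general construction inserts the points one at a time. Errors may
accumulate over $n$ insertions, so the rings of a point extend over a range of
distances polynomial in $n$. We use a hierarchy of nets \cite{hm}, where the
errors form a geometric series, and we charge each pair of net points to the one
that leaves the hierarchy first. A point is then charged at only
$O(\log\frac1\eps)$ scales. Charging of this kind is familiar from work on
spanners \cite{his,az}, on navigable graphs \cite{hrr}, and on \WSPD{}s for
unit-disk graphs \cite{bgw}. To get the leading constant, we adapt the width of
the rings to the actual radius of each cluster. We bound the sum of these radii
as Indyk and Wagner \cite{iw} do for a different hierarchy. Our second
construction, for small $n$, uses the packing argument behind the density nets
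of Chan, Dinitz and Gupta \cite{cdg}. The lower bounds use two standard tools:
the rectangle-size bound from communication complexity \cite{kn}, and an affine
version of the polarity graph of Erd\H{o}s, R\'enyi and S\'os \cite{ers}.

\subsubsection*{Paper organization}
Section~\ref{sec:prelim} contains the definitions. The upper bound is in
Section~\ref{sec:upper}, and the planar lower bound is in
Section~\ref{sec:plane}. Section~\ref{sec:sharp} determines the leading term,
Section~\ref{sec:line} deals with the line, and Section~\ref{sec:concl} lists
what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P$ is a set of $n\ge2$ points in a space with metric $\dd$, and
$\eps\in(0,1)$. The constants hidden by asymptotic notation are absolute.

\subsection{Pair decompositions}

For disjoint nonempty sets $X,Y\subseteq P$, the \emph{pair} $\{X,Y\}$
\emph{covers} the edges $X\otimes Y=\{xy\mid x\in X,\ y\in Y\}$ of the complete
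graph on $P$. The length of an edge $xy$ is $\dd(x,y)$. We write $\dmin(X,Y)$ and
$\dmax(X,Y)$ for the smallest and largest length in $X\otimes Y$. The following
notions are those of \cite{source}.

\begin{definition}
A pair $\{X,Y\}$ is
\begin{align*}
  &\text{\emph{$\eps$-stable}} &&\text{if }\ \dmax(X,Y)\le(1+2\eps)\,\dmin(X,Y),\\
  &\text{\emph{$\tfrac1\eps$-semi-separated}} &&\text{if }\
     \min(\diam X,\diam Y)\le\eps\,\dmin(X,Y).
\end{align*}
\end{definition}

\begin{definition}
A \emph{pair decomposition} of $P$ is a set of pairs that covers every edge. Its
\emph{size} is the number of pairs, and it is \emph{disjoint} if no edge is
covered twice. It is a \eABC{} if all its pairs are $\eps$-stable, and a
\eSSPD{} if all its pairs are $\frac1\eps$-semi-separated. Let $\abc(P)$ be the
minimum size of a \eABC{} of $P$.
\end{definition}

\subsection{Stable pairs}

\begin{observation}\label{obs:window}
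If an $\eps$-stable pair covers an edge of length $r$, then all the lengths it
covers lie in $I(r)=[r/(1+2\eps),\,(1+2\eps)r]$. In particular, they differ from
$r$ by at most $2\eps r$.
\end{observation}

\begin{observation}\label{obs:rings}
Let $0<a\le b$ and $\delta>0$. Cutting $[a,b]$ at the numbers $a(1+\delta)^i$
partitions it into at most $1+(\frac1\delta+\frac12)\ln\frac ba$ intervals, each
with endpoints in ratio at most $1+\delta$. This follows from
$\ln(1+\delta)\ge 2\delta/(2+\delta)$.
\end{observation}

\begin{lemma}\label{lem:weights}
For an edge $e$, let $M(e)$ be the maximum of $|X||Y|$ over all $\eps$-stable
pairs $\{X,Y\}$ that cover $e$. Then $\abc(P)\ge\sum_e 1/M(e)$.
\end{lemma}
\begin{proof}
Give each edge $e$ the weight $1/M(e)$. A stable pair $\{X,Y\}$ covers $|X||Y|$
edges, each of weight at most $1/(|X||Y|)$. So it covers total weight at most
one.
\end{proof}

\section{Small covers in general metrics}\label{sec:upper}

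\subsection{Preliminaries}

We use a hierarchy of nets $N_\ell$, for $\ell\in\ZZ$. If $2^\ell$ is at most
the smallest distance in $P$, then $N_\ell=P$. For larger $\ell$, let $N_\ell$ be
a maximal subset of $N_{\ell-1}$ whose pairwise distances are at least $2^\ell$.
For large $\ell$ the net consists of one point, the \emph{root}. The
\emph{height} of a point $p$ is $h(p)=\max\{\ell\mid p\in N_\ell\}$, and the root
has height $\infty$.

By maximality, every point $p$ other than the root has a \emph{parent} in
$N_{h(p)+1}$ at distance less than $2^{h(p)+1}$, and we fix one. Let
$\anc_\ell(x)$ be the first point of $N_\ell$ reached from $x$ by following
parents (this is $x$ itself if $x\in N_\ell$). Then
\begin{equation}\label{eq:anc}
  \dd\bigl(\anc_{\ell}(x),\anc_{\ell+1}(x)\bigr)<2^{\ell+1}
  \qquad\text{and}\qquad
  \dd\bigl(x,\anc_\ell(x)\bigr)<2^{\ell+1},
\end{equation}
where the second inequality follows by summing the first over the lower levels.

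\begin{definition}
The \emph{cluster} of $p\in N_\ell$ is $C_\ell(p)=\{x\in P\mid\anc_\ell(x)=p\}$.
Its \emph{relative radius} is
\[
  \theta_\ell(p)=2^{-\ell-1}\max_{x\in C_\ell(p)}\dd(p,x)\in[0,1).
\]
\end{definition}

\begin{lemma}\label{lem:theta}
We have $\sum_{\ell\in\ZZ}\sum_{p\in N_\ell}\theta_\ell(p)\le n$.
\end{lemma}
\begin{proof}
The path of parents from a point $x\in C_\ell(p)$ to $p$ stays inside
$C_\ell(p)$, and its step out of a point $q$ has length less than $2^{h(q)+1}$.
Thus
\[
  \theta_\ell(p)\le\sum_{q\in C_\ell(p)\setminus\{p\}}2^{h(q)-\ell}.
\]
For fixed $\ell$, the sets $C_\ell(p)\setminus\{p\}$ partition the points of
height less than $\ell$. So the root contributes nothing to the total, and any
other point $q$ contributes $\sum_{\ell>h(q)}2^{h(q)-\ell}=1$.
\end{proof}

\subsection{The construction}

Let $K=8/\eps+2$. The \emph{level} of an edge $xy$ is
\[
  \lev(x,y)=\max\bigl\{\ell\ \big|\
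     \dd(\anc_\ell(x),\anc_\ell(y))\ge K2^\ell\bigr\}.
\]
It is well defined, since the inequality holds for all sufficiently small $\ell$
and fails for all sufficiently large $\ell$. Let $\prec$ order $P$ by increasing
height, with ties broken arbitrarily. For $p\in N_\ell$, let
\[
  Q_\ell(p)=\{q\in N_\ell\mid p\prec q\text{ and }\lev(p,q)=\ell\}
  \qquad\text{and}\qquad
  Z_\ell(p)=\bigcup_{q\in Q_\ell(p)}C_\ell(q).
\]
The point $p$ is \emph{active} at level $\ell$ if $p\in N_\ell$ and
$Q_\ell(p)\ne\emptyset$.

\begin{lemma}\label{lem:coarse}
The following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item The pairs $\{C_\ell(p),Z_\ell(p)\}$, for $p$ active at level $\ell$, form
  a disjoint pair decomposition of $P$.
\item For all $y\in Z_\ell(p)$, we have
  $\frac8\eps2^\ell\le\dd(p,y)\le(\frac{16}\eps+10)2^\ell$.
\item Each point is active at no more than $\log_2(48/\eps)$ levels.
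\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $p\ne q$ be in $N_\ell$, let $x\in C_\ell(p)$, and let $y\in C_\ell(q)$.
At every level $j\ge\ell$, the points $x$ and $p$ have the same ancestor, and so
do $y$ and $q$. Hence $\lev(x,y)=\ell$ if and only if $\lev(p,q)=\ell$. It
follows that an edge $xy$ is covered by $\{C_\ell(p),Z_\ell(p)\}$ exactly when
$\ell=\lev(x,y)$ and $p$ is the earlier of the two distinct points
$\anc_\ell(x)$ and $\anc_\ell(y)$.

(ii) Let $q\in Q_\ell(p)$. By the maximality of the level, the ancestors of $p$
and $q$ at level $\ell+1$ are at distance less than $K2^{\ell+1}$. By
\eqref{eq:anc},
\begin{equation}\label{eq:pq}
  K2^\ell\le\dd(p,q)<(2K+4)2^\ell=\bigl(\tfrac{16}\eps+8\bigr)2^\ell .
\end{equation}
Every $y\in C_\ell(q)$ is within distance $2^{\ell+1}$ of $q$, which gives the
claim.

(iii) Let $q\in Q_\ell(p)$. Since $p\prec q$, the point $p$ is not the root, and
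both $p$ and $q$ belong to $N_{h(p)}$. So
$2^{h(p)}\le\dd(p,q)<\frac{24}\eps2^\ell$, by \eqref{eq:pq}. As $p\in N_\ell$, we
get $0\le h(p)-\ell<\log_2(24/\eps)$.
\end{proof}

It remains to split each set $Z_\ell(p)$ into rings around $p$. A wide cluster
needs thinner rings, but by Lemma~\ref{lem:theta} there are few wide clusters.

\begin{lemma}\label{lem:large}
The set $P$ has a disjoint pair decomposition of size at most
$\frac n{2\eps}\bigl(\ln\frac1\eps+40\bigr)$ that is a \eABC{} and a \eSSPD.
\end{lemma}
\begin{proof}
Let $p$ be active at level $\ell$, and write $X=C_\ell(p)$ and
$\theta=\theta_\ell(p)$. Partition the range of distances in
Lemma~\ref{lem:coarse}(ii) using Observation~\ref{obs:rings}, with
$\delta=(2-\theta)\eps$. For each resulting interval, let $Y$ be the set of
points of $Z_\ell(p)$ whose distance from $p$ lies in it, and output $\{X,Y\}$ if
$Y\neq\emptyset$. By Lemma~\ref{lem:coarse}(i), the output over all $p$ and
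$\ell$ is a disjoint pair decomposition.

Consider one such pair, and let $r\ge\frac8\eps2^\ell$ be the left endpoint of
its interval. All points of $X$ are within distance
$\theta2^{\ell+1}\le\theta\eps r/4$ of $p$. Therefore
\[
  \dmin(X,Y)\ge\bigl(1-\tfrac14\theta\eps\bigr)r
  \qquad\text{and}\qquad
  \dmax(X,Y)\le\bigl(1+2\eps-\tfrac34\theta\eps\bigr)r .
\]
Since $1+2\eps\le3$, we have
$(1+2\eps)(1-\frac14\theta\eps)\ge1+2\eps-\frac34\theta\eps$, so the pair is
$\eps$-stable. It is also semi-separated, as
$\diam X\le\eps r/2\le\eps\,\dmin(X,Y)$.

The number of pairs output for $p$ and $\ell$ is at most
$(1+\theta)\frac{\ln2}{2\eps}+3$, see Calculation~\ref{calc:rings}. By
Lemma~\ref{lem:coarse}(iii) and Lemma~\ref{lem:theta}, the total is at most
\[
  n\Bigl(\frac{\ln2}{2\eps}+3\Bigr)\log_2\frac{48}\eps+n\,\frac{\ln2}{2\eps}
  =\frac n{2\eps}\Bigl(\ln\frac{96}\eps+6\eps\log_2\frac{48}\eps\Bigr).
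\]
Finally, $\ln96<5$, and $6\eps\log_2(48/\eps)\le6\log_248<34$, since the left
side is increasing on $(0,1]$.
\end{proof}

\subsection{A better bound for few points}

When $n$ is less than $1/\eps^2$, there are too few points for a typical point to
need all of its rings. The next construction takes advantage of this.

\begin{lemma}\label{lem:small}
If $1/\eps\le n\le1/\eps^2$, then $P$ has a disjoint pair decomposition of size
at most $\frac n{2\eps}\bigl(\ln(\eps n)+11\bigr)$ that is a \eABC{} and a
\eSSPD.
\end{lemma}
\begin{proof}
Let $k=\lceil1/\eps\rceil$ and $m=\eps n$, so that $2\le k\le n$ and
$1\le m\le1/\eps$. For $p\in P$, let $r(p)>0$ be the smallest radius of a closed
ball around $p$ that contains at least $k$ points of $P$. Order the points by
increasing $r(p)$. Fix a point $p$, let $r=r(p)$, and let $U$ be the set of
points preceding it. We partition $U$ into sets $Y$ for which $\{\{p\},Y\}$ is
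$\eps$-stable. Such pairs are trivially semi-separated, and over all $p$ they
cover every edge once.

\emph{Points at distance less than $r$.} There are at most $k-2<1/\eps$ of them,
and each forms its own set.

\emph{Points at distance in $[r,mr]$.} By Observation~\ref{obs:rings}, with
$\delta=2\eps$, these can be split into at most $1+(\frac1{2\eps}+\frac12)\ln m$
rings.

\emph{Points at distance more than $mr$.} Let $S$ be a maximal subset of $U$
whose pairwise distances exceed $2r$. The balls of radius $r$ around the points
of $S$ are disjoint. Each contains at least $k$ points, because $r(s)\le r$ for
all $s\in U$. Hence $|S|\le n/k\le m$. Every point of $U$ is within distance $2r$
of $S$, so the distances from $p$ to $U$ lie in at most $m$ intervals of length
$4r$. Cut each interval into $\lceil2/(\eps m)\rceil$ pieces of length at most
$2\eps mr$, and assign each remaining point to one piece that contains its
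distance from $p$. These distances exceed $mr$, so the points assigned to a piece
form an $\eps$-stable pair with $\{p\}$. The number of pieces is at most
$m+2/\eps\le3/\eps$.

As $\ln m\le1/\eps$, the number of sets for $p$ is at most
$\frac4\eps+1+\frac{\ln m}{2\eps}+\frac{\ln m}2\le\frac1{2\eps}(\ln m+11)$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:upper}
Let $P$ be a set of $n\ge2$ points in a metric space, and let $\eps\in(0,1)$.
Then $P$ has a disjoint pair decomposition of size $O(\Phi(n,\eps))$ that is both
a \eABC{} and a \eSSPD. For $n\ge1/\eps$, its size is at most
\[
  \frac n{2\eps}\Bigl(\ln\min\bigl(\eps n,\tfrac1\eps\bigr)+40\Bigr).
\]
\end{theorem}
\begin{proof}
For $n\ge1/\eps$, use Lemma~\ref{lem:small} if $n\le1/\eps^2$, and
Lemma~\ref{lem:large} otherwise. The stated size is $O(\Phi(n,\eps))$, since the
minimum is at least one. For $n<1/\eps$, take all $\binom n2$ pairs of
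singletons. In this case $\Phi(n,\eps)=\frac n\eps\ln(1+\eps n)\ge n^2/2$.
\end{proof}

\begin{remark}
The decomposition can be computed in time polynomial in $n$, regardless of the
spread, if one can take logarithms and floors. Indeed, the net changes at most
$n-1$ times, and its closest pair determines the level of the next change. Also,
by \eqref{eq:anc} and \eqref{eq:pq}, the level of an edge $xy$ is
$\log_2(\dd(x,y)/K)\pm O(1)$.
\end{remark}

\begin{remark}
The Euclidean cover of \cite{source} has an implicit representation, and the
cover of Lemma~\ref{lem:large} can be given one at a constant cost in size. Run
the construction with $\eps/2$, and put each cluster $C_\ell(q)$ entirely into
the ring that contains $q$. For a ring of inner radius $r$, all clusters involved
have radius at most $\eps r/8$, so the covered lengths lie between $(1-\eps/4)r$
and $(1+5\eps/4)r$. The pair is thus $\eps$-stable and
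$\frac1\eps$-semi-separated. One side is a cluster, and the other is a union of
clusters. In doubling dimension $D$, there are $(2/\eps)^{O(D)}$ clusters in the
union, by \eqref{eq:pq} and the separation of $N_\ell$.
\end{remark}

\section{A matching lower bound in the plane}\label{sec:plane}

Take $n$ random points in the unit square, and consider an edge of length $r$. A
ring of radius $r$ and width $\eps r$ holds about $\eps nr^2$ points. We show
that, over a polynomial range of lengths, no stable pair that covers the edge is
expected to do much better than such a ring. The reason is that few
quadrilaterals have four nearly equal sides.

\subsection{Counting near-rhombi}

\begin{lemma}\label{lem:rhombi}
Let $x,y\in\RR^2$ and $r=\|x-y\|>0$. The set
\[
  T=\bigl\{(x',y')\in\RR^2\times\RR^2\ \big|\
     \|x'-y\|,\ \|y'-x\|,\ \|x'-y'\|\in I(r)\bigr\}
\]
has four-dimensional volume $O(\eps^{7/3}r^4)$.
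\end{lemma}
\begin{proof}
Identify the plane with $\mathbb{C}$. After a similarity, we may assume $x=0$,
$y=1$ and $r=1$. Write a point of $T$ in polar coordinates as $x'=1+su$ and
$y'=tv$, where $s,t\in I(1)$, $u=e^{i\phi}$ and $v=e^{i\psi}$. The number
$w=1+u-v$ is within $4\eps$ of $x'-y'$. Hence $\bigl||w|-1\bigr|\le6\eps$, and
since $|w|\le3$, we have $\bigl||w|^2-1\bigr|\le24\eps$. On the other hand,
\[
  |w|^2-1=(1+u-v)\Bigl(1+\frac1u-\frac1v\Bigr)-1
         =-\frac{(1+u)(1-v)(u-v)}{uv}.
\]
So one of $|1+u|$, $|1-v|$ and $|u-v|$ is at most $(24\eps)^{1/3}$. Each of these
three possibilities confines $(\phi,\psi)$ to a subset of $[0,2\pi)^2$ of area
$O(\eps^{1/3})$. The volume element is $st\,ds\,dt\,d\phi\,d\psi$, and
$\int_{I(1)}s\,ds\le12\eps$. The volume of $T$ is therefore
$O(\eps^2\cdot\eps^{1/3})$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:plane}
Let $n\ge2$ and $\eps\in(0,1)$, and let $P$ consist of $n$ independent uniform
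points in $[0,1]^2$. Then $\Ex[\abc(P)]=\Omega(\Phi(n,\eps))$.
\end{theorem}
\begin{proof}
Condition on the first two points $x$ and $y$. Let $r=\|x-y\|$ and
$P'=P\setminus\{x,y\}$. Let $A_x$ be the number of points of $P'$ whose distance
from $x$ is in $I(r)$, and define $A_y$ in the same way. Let $B$ be the number of
ordered pairs of distinct points of $P'$ that belong to the set $T$ of
Lemma~\ref{lem:rhombi}.

If $\{X,Y\}$ is $\eps$-stable, with $x\in X$ and $y\in Y$, then
Observation~\ref{obs:window} gives
\[
  |X||Y|=1+(|Y|-1)+(|X|-1)+(|X|-1)(|Y|-1)\le1+A_x+A_y+B .
\]
So the right side bounds the quantity $M(xy)$ of Lemma~\ref{lem:weights}. The
ring defining $A_x$, or $A_y$, has area $O(\eps r^2)$. Setting $\nu=\eps nr^2$ and
using Lemma~\ref{lem:rhombi}, we get
\[
  \Ex[M(xy)\mid x,y]=O\bigl(1+\eps nr^2+\eps^{7/3}n^2r^4\bigr)
  =O\bigl(1+\nu+\eps^{1/3}\nu^2\bigr).
\]
This is $O(1+\nu)$ when $\nu\le\eps^{-1/3}$. In that case, Jensen's inequality
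gives $\Ex[1/M(xy)\mid x,y]\ge c/(1+\nu)$, for an absolute constant $c>0$.

Define $R>0$ by $\eps nR^2=\min(\eps n/16,\eps^{-1/3})$, and note that
$R\le1/4$. With probability $1/4$, the point $x$ lies in $[1/4,3/4]^2$, and then
the disk of radius $R$ around $x$ is inside the unit square. Integrating over $y$
in this disk,
\[
  \Ex\Bigl[\frac1{M(xy)}\Bigr]
  \ge\frac c4\int_0^R\frac{2\pi r\,dr}{1+\eps nr^2}
  =\frac{c\pi}{4\eps n}\ln\bigl(1+\eps nR^2\bigr).
\]
Since $(1+\eps n/16)^{16}\ge1+\eps n$ and $(1+\eps^{-1/3})^3\ge1+1/\eps$, the
logarithm is at least $\frac1{16}\ln(1+\min(\eps n,1/\eps))$. By symmetry, the
same bound holds for all $\binom n2$ edges, and Lemma~\ref{lem:weights} completes
the proof.
\end{proof}

Together with Theorem~\ref{thm:upper}, this gives the following.

\begin{corollary}
For all $n\ge2$ and $\eps\in(0,1)$, the maximum of $\abc(P)$ over all $n$-point
metric spaces is $\Theta(\Phi(n,\eps))$. The same is true of the maximum over
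$n$-point subsets of $\RR^d$, for every $d\ge2$, with constants independent of
$d$.
\end{corollary}

\section{The leading term}\label{sec:sharp}

Lemma~\ref{lem:large} spends roughly one pair per point on each of
$\frac1{2\eps}\ln\frac1\eps$ bands of lengths. We now construct a metric in which
almost all of these pairs are necessary. It has about that many special lengths,
and the edges of each special length form a graph that needs nearly $n$
bicliques.

\subsection{A graph that needs many bicliques}

The following is a standard property of polarity graphs \cite{ers}. We include
the short proof.

\begin{lemma}\label{lem:gadget}
For every even $\beta\ge4$, there is a graph $H$ on $2^\beta$ vertices, such that
covering its edges requires at least $(1-2^{1-\beta/4})2^\beta$ complete
bipartite subgraphs of $H$.
\end{lemma}
\begin{proof}
Let $\mathbb{F}$ be the field with $s=2^{\beta/2}$ elements. For
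$v=(a,b)\in\mathbb{F}^2$, let $\Gamma(v)=\{(a',b')\mid b+b'=aa'\}$. Two distinct
vertices $u,v\in\mathbb{F}^2$ are adjacent in $H$ if $u\in\Gamma(v)$, which is a
symmetric condition. The sets $\Gamma(v)$ are distinct lines, so each has $s$
points, and any two share at most one. Thus $H$ has no $4$-cycle, and each of its
bicliques is a star. The vertices that are not centers of the stars of a cover
form an independent set $S$. It suffices to show that
$|S|\le2s^{3/2}=2^{1-\beta/4}\cdot2^\beta$, and we may assume $|S|\ge s$.

Let $g(v)=|\Gamma(v)\cap S|$. Then $\sum_vg(v)=s|S|$, and
\[
  \sum_vg(v)^2=\sum_{u,u'\in S}|\Gamma(u)\cap\Gamma(u')|\le s|S|+|S|^2 .
\]
There are $s^2$ vertices, so $\sum_v(g(v)-|S|/s)^2=\sum_vg(v)^2-|S|^2\le s|S|$.
For $v\in S$ we have $g(v)\le1$. Keeping only these terms gives
$(|S|/s-1)^2\le s$, and so $|S|\le s+s^{3/2}\le2s^{3/2}$.
\end{proof}

\subsection{The construction}

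Fix $\eps\le1/64$ and an even $\beta\ge4$. Identify the vertices of $H$ with
$\{0,1\}^\beta$, and let $\langle\sigma\rangle\in\{0,\dots,2^\beta-1\}$ be the
integer whose binary digits are $\sigma\in\{0,1\}^\beta$. Let
$R=\lfloor1/(8\eps)\rfloor$. By Bertrand's postulate, there is a prime $m$ that
lies between $\max(2^\beta,1/\eps)$ and twice this number. The point set is
\[
  P_0=\{0,1\}^\beta\times(\ZZ_{2R})^\beta\times\ZZ_m .
\]
Its size satisfies
$|P_0|\le(2\eps)^{-\beta}\cdot2\max(2^\beta,1/\eps)\le\eps^{-\beta-1}$. For points
$x=(\sigma,z,w)$ and $y=(\sigma',z',w')$, let $\tau(x,y)$ be the largest cyclic
distance in $\ZZ_{2R}$ between corresponding coordinates of $z$ and $z'$. This is
a pseudometric with values in $\{0,\dots,R\}$.

\paragraph{Colors.}
For $r=1,\dots,R$, let $J_r$ be the largest integer strictly smaller than
$1/(2\eps(r+2))$. Note that $1\le J_r<m$. A \emph{color} is a pair of integers
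$(r,j)$ with $1\le r\le R$ and $1\le j<J_r$. For a color $(r,j)$, and for each
$(z,w)\in(\ZZ_{2R})^\beta\times\ZZ_m$, place a copy of $H$ in $P_0$ using the map
\[
  \sigma\mapsto\bigl(\sigma,\ z+r\sigma,\ w+j\langle\sigma\rangle\bigr).
\]
The vertex sets of these copies partition $P_0$. Let $G_{r,j}$ be the union of
the copies.

If $x=(\sigma,z,w)$ and $y=(\sigma',z',w')$ are adjacent in $G_{r,j}$, then
$\sigma\ne\sigma'$, and
\[
  \tau(x,y)=r
  \qquad\text{and}\qquad
  w-w'\equiv j\bigl(\langle\sigma\rangle-\langle\sigma'\rangle\bigr)\pmod m .
\]
As $m$ is prime, $m\ge2^\beta$ and $j<m$, these relations determine $r$ and $j$.
So every edge has at most one color.

\paragraph{The metric.}
For distinct $x,y\in P_0$, set
\[
  \dd(x,y)=
  \begin{cases}
    \tau(x,y)+1+j/J_r & \text{if $xy$ is an edge of $G_{r,j}$,}\\
    \tau(x,y)+1 & \text{if $xy$ has no color.}
  \end{cases}
\]
Since $\tau+1\le\dd<\tau+2$ on distinct points, $\dd$ satisfies the triangle
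inequality.

\begin{lemma}\label{lem:sharp}
Let $\eps\le1/64$, let $\beta\ge4$ be even, and let $n\ge\eps^{-\beta-2}$. There
is an $n$-point metric space $P$ with
\[
  \abc(P)\ge(1-\eps)\bigl(1-2^{1-\beta/4}\bigr)\,
     \frac n{2\eps}\Bigl(\ln\frac1\eps-4\Bigr).
\]
\end{lemma}
\begin{proof}
Take $\lfloor n/|P_0|\rfloor$ copies of $P_0$, and add single points until there
are $n$ points. Set all distances not yet defined to $R+2$. This exceeds
$\diam P_0$, so the result is a metric space $P$. The copies of $P_0$ contain at
least $n-|P_0|\ge(1-\eps)n$ points. Hence the edges of any one color form at
least $(1-\eps)n/2^\beta$ vertex-disjoint copies of $H$.

The edges of color $(r,j)$ are exactly the edges of length $\lambda=r+1+j/J_r$.
This number is strictly between $r+1$ and $r+2$, and all lengths in $[r+1,r+2]$
are multiples of $1/J_r$. So every other length differs from $\lambda$ by at
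least
\[
  1/J_r>2\eps(r+2)>2\eps\lambda .
\]
By Observation~\ref{obs:window}, a stable pair that covers an edge of color
$(r,j)$ covers only edges of this color. A biclique is connected, so the pair is
a biclique of a single copy of $H$. By Lemma~\ref{lem:gadget}, every color
therefore needs $(1-\eps)(1-2^{1-\beta/4})n$ pairs of its own. There are at least
$\frac1{2\eps}(\ln\frac1\eps-4)$ colors, see Calculation~\ref{calc:colors}.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:sharp}
Let $F(n,\eps)$ be the maximum of $\abc(P)$ over all $n$-point metric spaces.
\begin{enumerate}[label=(\roman*)]
\item If $\eps\le1/64$ and $n\ge(1/\eps)^{6+4\log_2\ln(1/\eps)}$, then
\[
  \frac n{2\eps}\Bigl(\ln\frac1\eps-7\Bigr)\le F(n,\eps)
  \le\frac n{2\eps}\Bigl(\ln\frac1\eps+40\Bigr).
\]
\item If $\eps\to0$ and $\log n/\log(1/\eps)\to\infty$, then
  $F(n,\eps)=(1+o(1))\frac n{2\eps}\ln\frac1\eps$.
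\end{enumerate}
\end{theorem}
\begin{proof}
Both upper bounds follow from Lemma~\ref{lem:large}. For (i), let
$L=\ln(1/\eps)>4$, and apply Lemma~\ref{lem:sharp} with
$\beta=4\lceil\log_2L\rceil$. Then $\beta+2\le6+4\log_2L$ and
$2^{1-\beta/4}\le2/L$, and we have $(1-\eps)(1-2/L)(L-4)\ge L-6-\eps L\ge L-7$.
For (ii), apply the same lemma with the largest even $\beta$ for which
$n\ge\eps^{-\beta-2}$. This $\beta$ tends to infinity.
\end{proof}

\section{The one-dimensional case}\label{sec:line}

Two dimensions are needed for the logarithmic factor in
Theorem~\ref{thm:plane}. On the line, the \WSPD{} is already optimal in the worst
case.

\begin{lemma}\label{lem:line}
For $n\ge2$ and $\eps\in(0,1)$, the maximum of $\abc(P)$ over all sets $P$ of $n$
points in $\RR$ is $\Theta(\min(n^2,n/\eps))$.
\end{lemma}
\begin{proof}
By \cite{ck}, any $n$ points in $\RR$ have a pair decomposition of size
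$O(n/\eps)$ in which every pair satisfies
$\max(\diam X,\diam Y)\le\eps\,\dmin(X,Y)$. Such pairs are $\eps$-stable, by the
triangle inequality. The bound $\binom n2$ is trivial.

For the lower bound, let $P=\{1,\dots,n\}$ and $t=\min(n-1,\lfloor1/\eps\rfloor)$.
At least $nt/2$ edges have length at most $t$. By Observation~\ref{obs:window}, a
stable pair that covers such an edge $e$ covers at most five different lengths.
Each of its sides then has at most ten points, so $M(e)\le100$. Now apply
Lemma~\ref{lem:weights}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We determined the worst-case size of a \eABC{} up to an absolute constant, for
all $n$ and $\eps$, in general metrics and in Euclidean space of every dimension.
Requiring the cover to be disjoint and semi-separated does not affect this bound,
nor does it affect the leading term in Theorem~\ref{thm:sharp}.

Our results do not give the leading constant when $n$ is polynomial in $1/\eps$,
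or when the points lie in $\RR^d$ for a fixed $d$. We also did not try to
optimize the construction time. Can an implicit \ABC{} of size $O(\Phi(n,\eps))$
be computed in the plane in time close to $\Phi(n,\eps)$?

\begin{thebibliography}{BCH{\etalchar{+}}26}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AH12]{ah}
M.~A. Abam and S.~Har-Peled.
New constructions of SSPDs and their applications.
\emph{Comput. Geom.}, 45:200--214, 2012.

\bibitem[AZ23]{az}
A.~Andoni and H.~Zhang.
Sub-quadratic $(1+\eps)$-approximate Euclidean spanners, with applications.
arXiv:2310.05315, 2023.

\bibitem[BCH+26]{source}
K.~Buchin, J.~Conradi, S.~Har-Peled, A.~Kalb, A.~Lahiri, L.~Pl\"atz, C.~Rehs,
and S.~Wong.
On small pair decompositions for point sets.
arXiv:2601.22728, 2026. We refer to the arXiv version; a conference version
appeared in ESA 2026.

\bibitem[BGW26]{bgw}
M.~de Berg, J.~Gudmundsson, and S.~Wong.
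A well-separated pair decomposition of linear size for unit-disk graphs.
arXiv:2611.24295, 2026.

\bibitem[CDG06]{cdg}
T.-H.~H. Chan, M.~Dinitz, and A.~Gupta.
Spanners with slack.
In \emph{Proc. ESA}, 2006.

\bibitem[CK95]{ck}
P.~B. Callahan and S.~R. Kosaraju.
A decomposition of multidimensional point sets with applications to
$k$-nearest-neighbors and $n$-body potential fields.
\emph{J. ACM}, 42(1):67--90, 1995.

\bibitem[ERS66]{ers}
P.~Erd\H{o}s, A.~R\'enyi, and V.~T. S\'os.
On a problem of graph theory.
\emph{Studia Sci. Math. Hungar.}, 1:215--235, 1966.

\bibitem[Fon26]{df}
G.~D. da Fonseca.
A bicriteria approximation scheme for the minimum well-separated pair
decomposition.
arXiv:2610.13650, 2026.

\bibitem[HIS13]{his}
S.~Har-Peled, P.~Indyk, and A.~Sidiropoulos.
Euclidean spanners in high dimensions.
In \emph{Proc. SODA}, 2013.

\bibitem[HM06]{hm}
S.~Har-Peled and M.~Mendel.
Fast construction of nets in low-dimensional metrics and their applications.
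\emph{SIAM J. Comput.}, 35(5):1148--1184, 2006.

\bibitem[HRR25]{hrr}
S.~Har-Peled, B.~Raichel, and E.~W. Robson.
The road to the closest point is paved by good neighbors.
arXiv:2509.23966, 2025.

\bibitem[IW17]{iw}
P.~Indyk and T.~Wagner.
Near-optimal (Euclidean) metric compression.
In \emph{Proc. SODA}, 2017.

\bibitem[KN97]{kn}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem[Var98]{var}
K.~R. Varadarajan.
A divide-and-conquer algorithm for min-cost perfect matching in the plane.
In \emph{Proc. FOCS}, 1998.

\end{thebibliography}

\appendix
\section{Routine calculations}

\begin{calculation}\label{calc:rings}
The endpoints of the range in Lemma~\ref{lem:coarse}(ii) have ratio
$2+\frac54\eps$, and $\ln(2+\frac54\eps)\le\ln2+\eps$. For $\theta\in[0,1]$ we
have $(2-\theta)(1+\theta)\ge2$, that is, $\frac1{2-\theta}\le\frac{1+\theta}2$.
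By Observation~\ref{obs:rings}, the number of intervals is at most
\begin{align*}
  1+\Bigl(\frac1{(2-\theta)\eps}+\frac12\Bigr)(\ln2+\eps)
  &=\frac{\ln2}{(2-\theta)\eps}+1+\frac1{2-\theta}+\frac{\ln2+\eps}2\\
  &\le(1+\theta)\frac{\ln2}{2\eps}+3 .
\end{align*}
\end{calculation}

\begin{calculation}\label{calc:colors}
We have $J_r\ge\frac1{2\eps(r+2)}-1$ and $R\le\frac1{8\eps}\le R+3$. So the number
of colors is
\begin{align*}
  \sum_{r=1}^R(J_r-1)
  &\ge\frac1{2\eps}\sum_{r=1}^R\frac1{r+2}-2R
   \ge\frac1{2\eps}\Bigl(\ln\frac{R+3}3-\frac12\Bigr)\\
  &\ge\frac1{2\eps}\Bigl(\ln\frac1{24\eps}-\frac12\Bigr)
   \ge\frac1{2\eps}\Bigl(\ln\frac1\eps-4\Bigr).
\end{align*}
\end{calculation}

\end{document}
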